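\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Coro}{Corollary}
\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Defin}{Definition}
\newtheorem{rema}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\av}{{\rm Avg}}
\newcommand{\lb}{{\rm LBMO}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\ul}{{\rm ul}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title[2D Euler equations and averages of the vorticity]{On the global well-posedness of the 2D Euler equations under an Osgood condition on the averages of the vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B03; 35Q31}
\keywords{2D incompressible Euler equations, global well-posedness, unbounded vorticity, Osgood condition}

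\begin{document}

\begin{abstract}
Bernicot and Keraani proved global existence, uniqueness and persistence of regularity for the 2D Euler equations with vorticity in $L^p\cap\lb$, where $\lb$ lies between $L^\infty$ and $\BMO$. We show that these three properties require no control of the oscillation or of the integrability of the vorticity. It is enough that its signed averages over balls of radius $r\le1$ be $O(\Theta(1+|\ln r|))$, for a slowly growing weight with $\int^\infty\frac{dL}{L\Theta(L)}=\infty$. The vorticity need not be a measure, and its norm at time $t$ is $O(\Theta(1+t))$. When the integral converges, the space contains a steady solution which has no continuous flow.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem for a perfect incompressible fluid in the plane,
\begin{equation}\label{E}
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u+\nabla P=0,\qquad x\in\R^2,\ t>0,\\
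\Div u=0,\\
u_{\mid t=0}=u_0.
\end{array}\right.
\end{equation}
When the vorticity $\omega=\curl u=\partial_1u_2-\partial_2u_1$ decays at infinity, the system can be put in the vorticity-stream form
\begin{equation}\label{V}
\partial_t\omega+\Div(u\omega)=0,\qquad u=K\ast\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}

Yudovich proved global existence and uniqueness for bounded vorticity \cite{Y1}, and later \cite{Y2} for vorticities such that $\|\omega_0\|_{L^q}=O(\Theta(q))$ as $q\to\infty$, where $\Theta$ satisfies the Osgood condition
\begin{equation}\label{O}
\int_1^\infty\frac{dL}{L\,\Theta(L)}=\infty .
\end{equation}
The typical weights are $\ln L$, $\ln L\,\ln\ln L$, and so on. Versions without decay at infinity can be found in \cite{Ser,Tan,CS}. These results rest on the conservation of the Lebesgue norms of $\omega$. Uniqueness alone holds for solutions which stay in larger spaces, among them $\BMO$ \cite{Vi,DM,IKKL}, but one has then to show that such solutions exist. For $\BMO$ itself, Shikh Khalil \cite{SK} has recently proved norm inflation. Moreover, uniqueness can fail for vorticities lying in every $L^q$, $q<\infty$, by the works of Choi \cite{Choi} and of Hou, Qin, Song and Zhang \cite{HQSZ}.

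Several global results are known for norms which are not conserved. Vishik \cite{Vi} considered data in $L^{p_0}\cap L^{p_1}$, $1<p_0<2<p_1$, whose dyadic blocks satisfy
\begin{equation}\label{vishik}
\sum_{j\le n}\|\Delta_j\omega_0\|_{L^\infty}=O(\Theta(n)).
\end{equation}
He obtained a unique solution, with a loss of regularity, which is global for $\Theta(n)=(\ln n)^{1/2}$ and local for $\Theta(n)=\ln n$. Cozzi and Kelliher \cite{CK} extended the global result to $(\ln n)^\kappa$, $\kappa<1$, for $\omega_0\in L^2$. Bernicot and Keraani \cite{BK} introduced the space $\lb$ of those $f\in\BMO$ for which
$$
|\av_{B_2}f-\av_{B_1}f|\le C\Big(1+\ln\frac{1-\ln r_2}{1-\ln r_1}\Big)
\qquad\text{if } 2B_2\subset B_1,\ r_1\le1,
$$
where $\av_Bf=\frac1{|B|}\int_Bf$ and $r_i$ is the radius of the ball $B_i$. For $\omega_0\in L^p\cap\lb$, $1<p<2$, they proved that \eqref{V} has a unique global solution and that $\|\omega(t)\|_{L^p\cap\lb}\le C_0e^{C_0t}$. Related spaces were studied by Bernicot and Hmidi \cite{BH}. Chen, Miao and Zheng \cite{CMZ} propagated the bound $\av_{B(x,r)}|\omega|\le C\,\Theta(1+|\ln r|)$, essentially up to $\Theta(L)=(\ln L)^{1/2}$, under an additional assumption on all the local $L^q$ norms.

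Here we keep only a bound on the \emph{signed} averages of the vorticity, and we reach the whole Osgood range \eqref{O}. By Stokes' formula these averages make sense as soon as the velocity is continuous: if $\omega=\curl u$, we set
$$
\av_B\,\omega:=\frac1{|B|}\oint_{\partial B}u\cdot d\ell .
$$

\begin{Defin}
For $L\ge1$, let
$$
M_\omega(L):=\sup\big\{|\av_{B(x,r)}\,\omega|\ :\ x\in\R^2,\ r\ge2^{-L}\big\}.
$$
A nondecreasing function $\Theta:[1,\infty[\to[1,\infty[$ is an \emph{admissible weight} if $\Theta(2L^2)\le C\,\Theta(L)$ for some $C$ and all $L\geq 1$. The space $E_\Theta$ consists of the bounded continuous divergence-free fields $u$ such that
$$
\|u\|_{E_\Theta}:=\|u\|_{L^\infty}+\|\curl u\|_\Theta<\infty,
\qquad\text{where}\quad \|\omega\|_\Theta:=\sup_{L\ge1}\frac{M_\omega(L)}{\Theta(L)} .
$$
\end{Defin}

By a \emph{solution} of \eqref{E} we mean a continuous divergence-free field, bounded on bounded time intervals, which satisfies the equation in the sense of distributions with the pressure $P=\sum R_iR_j(u_iu_j)\in\BMO$, the $R_i$ being the Riesz transforms. This usual normalization excludes fields such as $u(t,x)=(t,0)$. Our main result is the following.

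\begin{Theo}\label{main}
Let $\Theta$ be an admissible weight.
\begin{enumerate}
\item[(i)] For every $u_0\in E_\Theta$ there is a global solution $u\in L^\infty_{\rm loc}(\R_+,E_\Theta)$ of \eqref{E} such that, for all $t\ge0$ and $L\ge1$,
\begin{equation}\label{bound}
M_{\omega(t)}(L)\le C_0\,\Theta(L+t),\qquad \|\omega(t)\|_\Theta\le C_0\,\Theta(1+t).
\end{equation}
The constant $C_0$ depends only on $\Theta$ and $\|u_0\|_{E_\Theta}$.
\item[(ii)] If \eqref{O} holds, then for every $\alpha\in]\frac13,1[$ this is the only solution in $L^\infty_{\rm loc}(\R_+,C^\alpha)$ with datum $u_0$. It has a unique flow $\psi_t$, made of measure preserving homeomorphisms, and $\omega(t)=\omega_0\circ\psi_t^{-1}$ if $\omega_0\in L^1_{\rm loc}$.
\item[(iii)] If \eqref{O} fails, then $E_\Theta$ contains a steady solution which has several trajectories starting from the origin and has no continuous flow.
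\end{enumerate}
\end{Theo}

In the setting of \cite{BK} this reads as follows.

\begin{Coro}\label{coro}
Let $\Theta$ be an admissible weight satisfying \eqref{O}, and let $\omega_0\in L^p$, $1<p<2$, with $\|\omega_0\|_\Theta<\infty$. Then \eqref{V} has a unique global weak solution for which $\|\omega(t)\|_{L^p}+\|\omega(t)\|_\Theta$ is locally bounded in time. It satisfies \eqref{bound} and $\|\omega(t)\|_{L^p}=\|\omega_0\|_{L^p}$.
\end{Coro}

Parts (i) and (ii) come from a statement which involves no weight. Let $S_n$ be a smooth cut-off to frequencies $|\xi|\lesssim2^n$ and let $\|\cdot\|_{p,\ul}$ be the uniformly local $L^p$ norm (see Section \ref{sec2}). We call a bounded continuous divergence-free field $u_0$ \emph{tame} if, for some $H\ge1$, $a\ge0$ and $\beta\in[0,1[$,
\begin{equation}\label{tame}
\|u_0\|_{L^\infty}\le H,\qquad \|S_n\omega_0\|_{p,\ul}\le H\,p^a\,n^\beta\qquad\text{for all } p\ge2,\ n\ge1 .
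\end{equation}

\begin{Theo}\label{general}
Every tame $u_0$ gives rise to a global solution, which belongs to $L^\infty_{\rm loc}(\R_+,C^\alpha)$ for all $\alpha<1$ and satisfies
\begin{equation}\label{bound2}
\|u(t)\|_{L^\infty}\le C_0(1+t)^\sigma,\qquad
M_{\omega(t)}(L)\le C_0\Big(1+M_{\omega_0}\big((1+L+t)^\sigma\big)\Big),
\end{equation}
with $C_0$ and $\sigma$ depending only on $H,a,\beta$. If moreover
\begin{equation}\label{O2}
\int_1^\infty\frac{dL}{L\,(1+M_{\omega_0}(L))}=\infty,
\end{equation}
then all the conclusions of Theorem \ref{main} {\rm (ii)} hold.
\end{Theo}

\begin{rema}
Every $\omega_0\in L^p\cap\lb$ is covered by Corollary \ref{coro} with $\Theta(L)=1+\ln L$. For this weight the norm $\|\omega(t)\|_\Theta$ grows at most like $\ln t$, whereas \cite{BK} gives an exponential bound. (We make no new claim about the stronger $\lb$ norm.) For admissible weights, $E_\Theta$ also contains the data of Yudovich, those satisfying \eqref{vishik}, and those of \cite{CMZ} described above. In particular, Vishik's local solutions for $\Theta(n)=\ln n$ are global. The space with $\Theta(L)=1+\ln L$ already contains vorticities of $L^p$ which lie in no $L^q_{\rm loc}$, $q>p$, and vorticities which are not measures; see Proposition \ref{spaces}.
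\end{rema}

\begin{rema}
Every divergence-free field in the Zygmund class $B^1_{\infty,\infty}$ is tame. Theorem \ref{general} thus gives global existence for all such data. It applies in particular to every $\omega_0\in L^p\cap\BMO$, for which uniqueness then follows from \eqref{O2} alone. Tameness does not imply uniqueness by itself, since the data of \cite{Choi} are tame.
\end{rema}

\begin{rema}
Part (iii) shows that \eqref{O} is necessary and sufficient for the conclusion of (ii) as a whole. It does not show that the Eulerian solution can be non-unique whenever \eqref{O} fails. We leave this open; it is open in Yudovich's classes as well \cite{HQSZ}. Nor do we know whether the factor $\Theta(1+t)$ in \eqref{bound} is needed. The exponent $\frac13$ cannot be lowered, even for $u_0=0$, by the result of Giri and Radu \cite{GR}.
\end{rema}

\begin{rema}
The argument of \cite{BK} uses the modulus of continuity of the flow, that is, its worst distortion. We use instead the distortion of most pairs of points, estimated by the method of Crippa and De Lellis \cite{CDL}, which builds on \cite{ALM}. This shows that the frequencies of $\omega_0$ above $2^{L^\sigma}$ contribute almost nothing at scale $2^{-L}$. A descending induction on the frequency then gives an almost conservation law, \eqref{almost} below, and no Gronwall inequality for the norm of $\omega$ is needed.
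\end{rema}

Section \ref{sec2} collects the properties of the spaces. Section \ref{sec3} contains the composition estimate. The main results are proved in Section \ref{sec4}.

\section{Functional spaces}\label{sec2}

We write $X\lesssim Y$ when $X\le CY$ with a universal constant $C$. Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For every \emph{real} $n$, let $S_n=\chi(2^{-n}D)$. This is the convolution with $\rho_n(x)=4^n\rho(2^nx)$, where $\rho$ is a radial Schwartz function, and $S_nS_m=S_n$ if $m\ge n+1$. For $p\geq 1$ we set
$$
\|f\|_{p,\ul}:=\sup_{x\in\R^2}\big(\av_{B(x,1)}|f|^p\big)^{1/p}.
$$
Minkowski's inequality gives $\|g\ast f\|_{p,\ul}\le\|g\|_{L^1}\|f\|_{p,\ul}$. Covering a large ball by unit balls, we get
\begin{equation}\label{cover}
\|f\|_{L^p(B(x,2R))}\lesssim R^{2/p}\|f\|_{p,\ul}\lesssim\|f\|_{p,\ul}\qquad\text{if } R\ge1,\ p\ge\ln R .
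\end{equation}
For $n\ge0$, the average of $|f|$ over a ball of radius at least $2^{-n}$ is $\lesssim4^{n/p}\|f\|_{p,\ul}$. Since $S_n=S_{n+1}S_n$ and $\rho$ decays fast, this yields the Bernstein inequality
\begin{equation}\label{bern}
\|S_nf\|_{L^\infty}\lesssim4^{n/p}\|S_nf\|_{p,\ul},\qquad n\ge0 .
\end{equation}
If $u$ is bounded and divergence-free, then $\Delta u=\nabla^\perp\omega$. Inverting this identity on each block $(S_{n+j+1}-S_{n+j})u$, we obtain
\begin{equation}\label{tail}
\|u-S_nu\|_{L^\infty}\lesssim\sum_{j\ge0}2^{-n-j}\|S_{n+j}\omega\|_{L^\infty},\qquad n\in\R .
\end{equation}
For a bounded matrix field $F$ we write $\PP\Div F=\Div F+\nabla\sum R_iR_jF_{ij}$, so that \eqref{E} reads $\partial_tu+\PP\Div(u\otimes u)=0$. The kernel of $S_0\PP\Div$ is $O((1+|x|)^{-3})$, and by scaling
\begin{equation}\label{Pdiv}
\|S_n\PP\Div F\|_{L^\infty}\lesssim2^n\|F\|_{L^\infty},\qquad n\in\R .
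\end{equation}

\begin{Lemm}\label{CZ}
Let $R\ge1$ and let $v$ be a smooth divergence-free field with $\|v\|_{L^\infty}\lesssim R$. Then, for $q\ge\max(2,\ln R)$,
$$
\|\nabla v\|_{q,\ul}\lesssim q\,(1+\|\curl v\|_{q,\ul}).
$$
\end{Lemm}

\begin{proof}
Let $w(x)=\chi((x-x_0)/R)\,v(x)$. It is supported in $\bar B(x_0,2R)$, it equals $v$ on $B(x_0,1)$, and $|\curl w|+|\Div w|\lesssim1+|\curl v|$. Apply the Calder\'on--Zygmund inequality $\|\nabla w\|_{L^q}\lesssim q(\|\curl w\|_{L^q}+\|\Div w\|_{L^q})$ and then \eqref{cover}.
\end{proof}

The next lemma compares averages with frequency cut-offs.

\begin{Lemm}\label{avg}
Let $u$ be bounded and continuous, and $\omega=\curl u$. For $n,L\ge1$,
\begin{align}
\|S_n\omega\|_{L^\infty}&\lesssim M_\omega(2n)+\|u\|_{L^\infty},\label{SM}\\
M_\omega(L)&\le\|S_n\omega\|_{L^\infty}+2^{L+1}\|u-S_nu\|_{L^\infty}.\label{MS}
\end{align}
\end{Lemm}

\begin{proof}
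By definition $|\av_{B(x,r)}\curl v|\le2\|v\|_{L^\infty}/r$. With $v=u-S_nu$ this gives \eqref{MS}. Writing $S_n\omega(x)=-\int u(y)\cdot\nabla^\perp\rho_n(y-x)\,dy$ in polar coordinates, we find
\begin{equation}\label{polar}
S_n\omega(x)=-\pi\int_0^\infty s^2\rho'(s)\,\av_{B(x,2^{-n}s)}\,\omega\;ds ,
\end{equation}
where $\rho'$ is the radial derivative. We bound the average by $M_\omega(2n)$ if $s\ge2^{-n}$, and by $2^{n+1}\|u\|_{L^\infty}/s$ otherwise. This gives \eqref{SM}.
\end{proof}

Iterating its definition, we see that an admissible weight satisfies, for some $C$ and $c$, all $L,L'\ge1$ and all $\sigma\geq1$,
\begin{equation}\label{weight}
\Theta(L)\le C(1+\ln L)^c,\quad \Theta(L')\le C\,\Theta(L)(1+L'/L)^c,\quad \Theta((2L)^\sigma)\le C_\sigma\Theta(L).
\end{equation}

\begin{Prop}\label{spaces}
Let $\Theta$ be admissible, $\Theta_0(L)=1+\ln L$ and $1<p<2$.
\begin{enumerate}
\item[(i)] $E_\Theta$ is a Banach space, and $\|u\|_{L^\infty}+\sup_{n\ge1}\|S_n\omega\|_{L^\infty}/\Theta(n)$ is an equivalent norm. It embeds in $C^\alpha$ for all $\alpha<1$, and its elements are tame with $a=0$, $\beta=\frac12$.
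\item[(ii)] If $\omega\in L^p$, then $\|K\ast\omega\|_{E_\Theta}\le C(\|\omega\|_{L^p}+\|\omega\|_\Theta)$. The right-hand side is finite if $\|\omega\|_{L^q}=O(\Theta(q))$, if \eqref{vishik} holds, or if $\omega\in\lb$ and $\Theta=\Theta_0$.
\item[(iii)] The divergence-free fields of $B^1_{\infty,\infty}$ are tame with $a=1$, $\beta=\frac12$.
\item[(iv)] $E_{\Theta_0}$ contains a field whose vorticity is not a measure, and a field whose vorticity belongs to $L^p$ but to no $L^q_{\rm loc}$ with $q>p$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Completeness holds because circulations pass to uniform limits. The rest follows from \eqref{tail}, \eqref{weight} and Lemma \ref{avg}, with $n=L$ in \eqref{MS}.

(ii) Formula \eqref{polar} holds for $\omega\in L^p$ by Fubini's theorem. With \eqref{weight} it gives $\|S_n\omega\|_{L^\infty}\le C\Theta(n)\|\omega\|_\Theta$ for $n\geq1$. The field $u=K\ast\omega$ lies in $L^{2p/(2-p)}$, so $S_1u$ is bounded, and $S_nu\to u$ uniformly by the estimate \eqref{tail}. Hence $u$ is bounded and continuous, and (i) applies. For the last assertion, use respectively H\"older's inequality with exponent $L+1$, part (i), and the definition of $\lb$ with $r_1=1$.

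(iii) The John--Nirenberg inequality and the embedding $B^0_{\infty,2}\hookrightarrow{\rm bmo}$ give
$$
\|S_n\omega\|_{q,\ul}\lesssim q\|S_n\omega\|_{B^0_{\infty,2}}\lesssim q\,n^{1/2}\|u\|_{B^1_{\infty,\infty}} .
$$

(iv) Let $\lambda_k=2^{2^k}$ and let $\theta\in C_0^\infty(\R^2)$ equal $1$ near $[0,2\pi]^2$. Set
$$
u=\nabla^\perp\Big(\theta\sum_{k\ge1}\lambda_k^{-2}\cos(\lambda_kx_1)\Big),\qquad
\tilde\omega=\sum_{k\ge2}k\,\theta\Big(\frac{x-z_k}{r_k}\Big)\cos(\lambda_kx_1).
$$
Here $r_k^2=k^{-p-1}(\ln k)^{-2}$, and the bounded sequence $(z_k)$ is chosen so that the supports are disjoint. Up to a bounded function, $\curl u=-\theta\sum\cos(\lambda_kx_1)$. This is not a measure, because a lacunary Fourier--Stieltjes series has square summable coefficients \cite[Chapter V]{Zy}. Since $\lambda_kr_k\to\infty$, we have $\tilde\omega\in L^q$ if and only if $\sum k^qr_k^2<\infty$, that is, $q\le p$.

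Let $B$ be a ball of radius at least $2^{-L}$. The indices with $\lambda_k\le4^L$ satisfy $k\lesssim\Theta_0(L)$, so in both series they contribute a function bounded by $C\Theta_0(L)$. For the other indices, an integration by parts gives
$$
|\av_B(g\cos(\lambda_kx_1))|\lesssim\lambda_k^{-1/2}\|g\|_{L^\infty}+\lambda_k^{-1}\|\nabla g\|_{L^\infty},
$$
and these terms have a bounded sum in both cases. Thus $u$ and $K\ast\tilde\omega$ belong to $E_{\Theta_0}$.
\end{proof}

\section{A composition estimate}\label{sec3}

In this section $u$ is a smooth divergence-free field on $[0,T]\times\R^2$, bounded together with its space derivatives, $\psi_t$ is its flow, and
$$
R\ge2+\int_0^T\|u(s)\|_{L^\infty}\,ds .
$$
Since $\psi_t$ preserves the measure and $\psi_t^{-1}(B(x,1))\subset B(x,R)$, estimate \eqref{cover} gives
\begin{equation}\label{comp0}
\|f\circ\psi_t^{-1}\|_{p,\ul}\lesssim\|f\|_{p,\ul},\qquad p\ge\max(2,\ln R),\quad 0\le t\le T.
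\end{equation}
If $f$ oscillates fast, the low frequencies of $f\circ\psi_t^{-1}$ satisfy a much better bound.

\begin{Theo}\label{decom}
Let $m\ge8$, $0\le n\le m/8$ and $q\ge p\ge\max(2,\ln R)$. Set
$$
\varepsilon(q,m):=\frac1m\int_0^T\Big(\|\nabla S_mu(s)\|_{q,\ul}+2^{m/2}\|u(s)-S_mu(s)\|_{L^\infty}\Big)ds .
$$
There is a universal constant $C$ such that, for every bounded $f$ with spectrum in $\{|\xi|\ge2^m\}$ and every $t\in[0,T]$,
$$
\|S_n(f\circ\psi_t^{-1})\|_{p,\ul}\le C\|f\|_{L^\infty}\Big(2^{-m/8}+\big(C\varepsilon(q,m)\big)^{q/p}\Big).
$$
\end{Theo}

\begin{proof}
We may assume $\|f\|_{L^\infty}=1$. Let $\delta=2^{-m/2}$ and, for $|h|\le\delta$,
$$
Z_h:=\big\{y\in\R^2:\ |\psi_t(y+h)-\psi_t(y)|>2^{-m/4}\big\}.
$$

\subsection*{Step 1} We prove that
\begin{equation}\label{bad}
\|{\bf 1}_{\psi_t(Z_h)}\|_{p,\ul}\le\big(C\varepsilon(q,m)\big)^{q/p}.
\end{equation}
Let $\mathcal Mg(x)=\sup_{r\le1}\av_{B(x,r)}|g|$. By the maximal theorem, $\|\mathcal Mg\|_{q,\ul}\lesssim\|g\|_{q,\ul}$ uniformly in $q\ge2$. We recall (see \cite[Appendix A]{CDL}) that a smooth function $v$ satisfies
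$$
|v(x)-v(x')|\lesssim|x-x'|\big(\mathcal M\nabla v(x)+\mathcal M\nabla v(x')\big),\qquad|x-x'|\le1 .
$$
Put
$$
g(s,x):=\mathcal M\nabla S_mu(s,x)+\delta^{-1}\|u(s)-S_mu(s)\|_{L^\infty}.
$$
Let $y\in Z_h$ and $z(s)=|\psi_s(y+h)-\psi_s(y)|$. Up to the first time at which $z=2^{-m/4}$, the splitting $u=S_mu+(u-S_mu)$ gives
$$
\frac{d}{ds}\ln(\delta+z(s))\lesssim g(s,\psi_s(y))+g(s,\psi_s(y+h)).
$$
On this time interval $\ln(\delta+z)$ increases by at least $(\frac m4-1)\ln2\ge\frac m8\ln2$. Therefore
$$
m\lesssim\int_0^T\big(g(s,\psi_s(y))+g(s,\psi_s(y+h))\big)ds,\qquad y\in Z_h .
$$
Let $B=B(x_0,1)$. If $\psi_t(y)\in B$, then $\psi_s(y)$ and $\psi_s(y+h)$ stay in $B(x_0,2R)$ for $s\le T$. We take the $L^q$ norm over $Z_h\cap\psi_t^{-1}(B)$. Minkowski's inequality, the preservation of the measure and \eqref{cover} yield
$$
m\,|\psi_t(Z_h)\cap B|^{1/q}\lesssim\int_0^T\|g(s)\|_{L^q(B(x_0,2R))}\,ds\lesssim m\,\varepsilon(q,m),
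$$
which proves \eqref{bad}.

\subsection*{Step 2} Let $\eta_\delta\ge0$ be a standard mollifier supported in $B(0,\delta)$. By the assumption on its spectrum, $f$ is the divergence of a field of size $O(2^{-m})$ in $L^\infty$. Hence $\|\eta_\delta\ast f\|_{L^\infty}\lesssim2^{-m}/\delta=2^{-m/2}$, and it suffices to treat $f-\eta_\delta\ast f$. Changing variables, we have
$$
S_n\big((f-\eta_\delta\ast f)\circ\psi_t^{-1}\big)(x)=\int\eta_\delta(h)\,I_h(x)\,dh,
$$
where
$$
I_h(x):=\int\big[\rho_n(x-\psi_t(y))-\rho_n(x-\psi_t(y+h))\big]f(y)\,dy .
$$
If $y\notin Z_h$, the two arguments of $\rho_n$ differ by at most $2^{-m/4}\le2^{-n}$. The bracket is then bounded by $C2^{n-m/4}\,4^n(1+2^n|x-\psi_t(y)|)^{-3}$, whose integral in $y$ is $\lesssim2^{-m/8}$. On $Z_h$ we bound the two terms separately and note that $Z_h+h=Z_{-h}$. Thus
$$
|I_h|\lesssim2^{-m/8}+|\rho_n|\ast\big({\bf 1}_{\psi_t(Z_h)}+{\bf 1}_{\psi_t(Z_{-h})}\big),
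$$
and the conclusion follows from \eqref{bad}.
\end{proof}

\section{Proof of the main results}\label{sec4}

In the first three subsections we prove Theorem \ref{general}. There, $C_0$ denotes constants depending only on $H,a,\beta$. Increasing $\beta$ if necessary, we assume $\beta\ge\frac12$.

\subsection{A priori estimates}

We shall use a local energy inequality twice. Fix $\theta\in C_0^\infty(B(0,2))$ with $\theta\ge0$ and $\theta=1$ on $B(0,1)$. The quantity
$$
\mathcal E(w):=\sup_{x_0\in\R^2}\int\theta(x-x_0)|w(x)|^2dx
$$
is comparable to $\|w\|_{2,\ul}^2$.

\begin{Lemm}\label{energy}
For $i=1,2$, let $v_i$ be divergence-free with $\partial_tv_i+\PP\Div(v_i\otimes v_i)=\PP\Div G_i$, where $v_i$, $G_i$ and their space derivatives are bounded. Then $w=v_1-v_2$ and $G=G_1-G_2$ satisfy, for $s\le t$,
\begin{align*}
\mathcal E(w(t))-\mathcal E(w(s))\lesssim{}&\int_s^t\big(\|v_1\|_{L^\infty}+\|v_2\|_{W^{1,\infty}}\big)\mathcal E(w)\,d\tau\\
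&+\int_s^t\|G\|_{L^\infty}\|w\|_{W^{1,\infty}}\,d\tau .
\end{align*}
\end{Lemm}

\begin{proof}
We have $\partial_tw+v_1\cdot\nabla w+w\cdot\nabla v_2+\nabla P=\Div G$, where $P=\sum R_iR_jF_{ij}$ and $F=v_1\otimes w+w\otimes v_2-G$. With $\theta_0=\theta(\cdot-x_0)$ and any $c=c(t)$,
\begin{align*}
\frac{d}{dt}\int\theta_0|w|^2={}&\int|w|^2v_1\cdot\nabla\theta_0-2\int\theta_0\,w\cdot(w\cdot\nabla v_2)\\
&+2\int(P-c)\,w\cdot\nabla\theta_0-2\int G:\nabla(\theta_0w).
\end{align*}
Split $F$ into its parts inside and outside $B(x_0,4)$. For the first one we use the $L^2$ boundedness of $R_iR_j$. The pressure generated by the second one has, on $B(x_0,2)$, a gradient bounded by $C\int_{|y-x_0|>4}|y-x_0|^{-3}|F(y)|dy\lesssim\|F\|_{2,\ul}$. Hence $\|P-c\|_{L^2(B(x_0,2))}\lesssim\|F\|_{2,\ul}$ for a suitable $c$. It remains to integrate in time and to take the supremum over $x_0$.
\end{proof}

If $u_0$ is divergence-free and bounded together with all its derivatives, then \eqref{E} has a global solution with the same property on every bounded time interval \cite{Ser} (see also \cite[Chapter 7]{BCD}). We call it a smooth solution. It satisfies $\omega(t)=\omega_0\circ\psi_t^{-1}$.

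\begin{Prop}\label{apriori}
Let $u$ be a smooth solution whose datum satisfies \eqref{tame}. There is $\sigma=\sigma(H,a,\beta)$ such that, for $T\ge1$, $t\in[0,T]$, $n\ge0$ and $N\ge(1+n+T)^\sigma$,
\begin{equation}\label{ap1}
\|u(t)\|_{L^\infty}\le C_0T^\sigma,\qquad\|S_n\omega(t)\|_{L^\infty}\lesssim1+\|S_N\omega_0\|_{L^\infty}.
\end{equation}
If in addition $n\ge T$, then
\begin{equation}\label{ap2}
\begin{aligned}
\|\nabla S_nu(t)\|_{L^\infty}&\le C_0\,n\,(1+\|S_N\omega_0\|_{L^\infty}),\\
\|u(t)-S_nu(t)\|_{L^\infty}&\le C_0\,2^{-n}n^{\sigma(a+\beta)}.
\end{aligned}
\end{equation}
\end{Prop}

\begin{proof}
Set
$$
U=2+\sup_{t\le T}\|u(t)\|_{L^\infty},\qquad R=UT,\qquad p_0=\max(8,\ln R),
$$
and
$$
W(p,n)=\sup_{t\le T}\|S_n\omega(t)\|_{p,\ul}.
$$
From \eqref{tame} and \eqref{bern} with $p=2n$ we get
\begin{equation}\label{poly}
\|S_n\omega_0\|_{L^\infty}\le C_0\,n^{a+\beta},\qquad n\ge1 .
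\end{equation}
We fix
$$
\gamma=\frac{1-\beta}2,\qquad\kappa=\frac{a+1}\gamma,\qquad k=\frac{a+\beta+1}\gamma,\qquad\Lambda=k^\kappa .
$$
Note that $\kappa\geq4$, $k\ge4$ and $\Lambda\ge8$. Let $A\ge1$ be a constant, to be chosen in terms of $H,a,\beta$ only. We say that the pair $(p,n)$ is \emph{good} if
$$
p\ge p_0\qquad\text{and}\qquad n\ge A(pT)^\kappa .
$$

\smallskip
\noindent$\bullet$ {\it Step 1: an almost conservation law.} By \eqref{comp0} there is a universal constant $C_1$ such that $\|S_n(f\circ\psi_t^{-1})\|_{p,\ul}\le C_1\|f\|_{p,\ul}$ for $p\ge p_0$. We claim that
\begin{equation}\label{almost}
W(p,n)\le C_1\|S_{\Lambda n}\omega_0\|_{p,\ul}+1\qquad\text{for every good pair }(p,n).
\end{equation}
By \eqref{tame}, this inequality implies
\begin{equation}\label{ind}
W(p,n)\le C_2\,p^an^\beta,\qquad C_2:=C_1H\Lambda+1 .
\end{equation}
Since $W(p,n)\lesssim\|\omega_0\|_{L^\infty}$, the bound \eqref{ind} holds for all $p$ as soon as $n$ exceeds a threshold depending on the solution. It is therefore enough to prove \eqref{almost} for a good pair $(p,n)$, assuming \eqref{ind} for all good pairs $(q,m)$ with $m\ge\Lambda n$. Indeed, finitely many applications of this implication then reach every good pair.

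Let $q=kp$ and $m\ge\Lambda n$. By the choice of $\Lambda$, the pairs $(q,m+j)$, $j\geq0$, are good. In particular $Tq^{a+1}\le(qT)^{a+1}\le m^\gamma$. Lemma \ref{CZ} and \eqref{ind} give, for $t\le T$,
$$
\|\nabla S_mu(t)\|_{q,\ul}\lesssim C_2\,q^{a+1}m^\beta .
$$
As $q\ge8$, estimates \eqref{tail}, \eqref{bern} and \eqref{ind} give
$$
2^{m/2}\|u(t)-S_mu(t)\|_{L^\infty}\lesssim2^{m/2}\sum_{j\ge0}2^{-\frac34(m+j)}\,W(q,m+j)\lesssim C_2\,q^a .
$$
Consequently,
$$
\varepsilon(q,m)\lesssim C_2\,Tq^{a+1}m^{\beta-1}\le C_2\,m^{-\gamma}.
$$
Now decompose
$$
\omega_0=S_{\Lambda n}\omega_0+\sum_{m\in\mathcal D}f_m,\qquad f_m=(S_{2m}-S_m)\omega_0,\qquad\mathcal D=\{2^j\Lambda n:\ j=0,1,\dots\}.
$$
The series converges uniformly. The spectrum of $f_m$ lies in $\{|\xi|\ge2^m\}$, and $\|f_m\|_{L^\infty}\le C_0m^{a+\beta}$ by \eqref{poly}. We compose with $\psi_t^{-1}$ and apply Theorem \ref{decom} to each $f_m$, with $q/p=k$. Since $k\gamma=a+\beta+1$, we obtain
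\begin{align*}
W(p,n)&\le C_1\|S_{\Lambda n}\omega_0\|_{p,\ul}+C_0\sum_{m\in\mathcal D}m^{a+\beta}\big(2^{-m/8}+m^{-k\gamma}\big)\\
&\le C_1\|S_{\Lambda n}\omega_0\|_{p,\ul}+\frac{C_3}n .
\end{align*}
The constant $C_3$ depends on $H,a,\beta$ and not on $A$. As $n\ge A$, the choice $A=\max(1,C_3)$ gives \eqref{almost}.

We deduce an $L^\infty$ bound. Let $n\ge0$, $p=n+p_0$ and $N\ge\Lambda A(pT)^\kappa$. The pair $(p,N/\Lambda)$ is good, and $S_n=S_nS_{N/\Lambda}$. By \eqref{bern} and \eqref{almost},
\begin{equation}\label{sup}
\|S_n\omega(t)\|_{L^\infty}\lesssim1+\|S_N\omega_0\|_{L^\infty}\qquad\text{if } N\ge\Lambda A\big((n+p_0)T\big)^\kappa .
\end{equation}
With \eqref{poly} and $b=\kappa(a+\beta)$, this gives in particular
\begin{equation}\label{sup2}
\|S_n\omega(t)\|_{L^\infty}\le C_0\big((n+p_0)T\big)^b,\qquad n\ge0 .
\end{equation}

\smallskip
\noindent$\bullet$ {\it Step 2: the size of the velocity.} The number $p_0$ still depends on the solution. We bound it by an energy estimate on large balls, in the spirit of \cite{Ze,Ga}. The field $\tilde u(t,x)=U^{-1}u(Tt,Rx)$ solves \eqref{E} on $[0,1]$ and is bounded by $1$. Lemma \ref{energy} with $v_1=\tilde u$, $v_2=0$, $G_i=0$, and Gronwall's lemma give $\|\tilde u(t)\|_{2,\ul}\lesssim H/U$.

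Let $j\ge0$ be the integer such that $2^j\le\sqrt R<2^{j+1}$. We apply \eqref{bern} to $\tilde u$, with $p=2$ and $2^n=2^{-j}R$. Scaling back, we get
$$
\|S_{-j}u(t)\|_{L^\infty}\lesssim H\sqrt R,\qquad t\le T .
$$
For negative integers $i$ we have $\|S_i\omega\|_{L^\infty}\lesssim\|S_0\omega\|_{L^\infty}$. Hence \eqref{tail} and \eqref{sup2} give
$$
\|u(t)-S_{-j}u(t)\|_{L^\infty}\le C_0\sqrt R\,(p_0T)^b .
$$
Thus $R/T=U\le C_0\sqrt R\,(p_0T)^b$. Since $p_0^b\le C_0R^{1/4}$, it follows that
$$
R\le C_0T^{4b+4}\qquad\text{and}\qquad p_0\le C_0T .
$$
Together with \eqref{sup}, this proves \eqref{ap1} for $\sigma$ large enough.

Finally, let $n\ge T$ and $q=n+p_0\le C_0n$. By \eqref{bern} and Lemma \ref{CZ}, $\|\nabla S_nu\|_{L^\infty}\lesssim q(1+\|S_n\omega\|_{L^\infty})$, which gives the first bound in \eqref{ap2}. The second one follows from \eqref{tail}, \eqref{ap1} and \eqref{poly}.
\end{proof}

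\subsection{Existence}

Let $u_0$ be tame and let $u^j$ be the smooth solution with datum $S_ju_0$. These data satisfy \eqref{tame} with $H$ replaced by $\|\rho\|_{L^1}H$, and by \eqref{SM}
$$
\|S_NS_j\omega_0\|_{L^\infty}\lesssim\|S_N\omega_0\|_{L^\infty}\lesssim H+M_{\omega_0}(2N).
$$
By Proposition \ref{apriori}, the sequence $(u^j)$ is bounded in $L^\infty([0,T],C^\alpha)$ for all $T$ and all $\alpha<1$. By \eqref{Pdiv}, $\partial_tS_nu^j$ is bounded on $[0,T]\times\R^2$ uniformly in $j$, for each $n$. So $(u^j)$ is equicontinuous, and a subsequence converges locally uniformly to a field $u$. For every $n$ we can pass to the limit in
$$
S_nu^j(t)=S_nS_ju_0-\int_0^tS_n\PP\Div(u^j\otimes u^j)\,ds,
$$
because the kernels are integrable. Thus $u$ is a solution of \eqref{E}.

The estimates pass to the limit in the same way. After increasing $\sigma$, we obtain $\|u(t)\|_{L^\infty}\le C_0T^\sigma$ and
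\begin{equation}\label{lim}
\begin{gathered}
\|S_n\omega(t)\|_{L^\infty}\le\Gamma(n),\qquad\|\nabla S_nu(t)\|_{L^\infty}\le n\Gamma(n),\\
\|u(t)-S_nu(t)\|_{L^\infty}\le C_02^{-n/2},
\end{gathered}
\end{equation}
for $T\geq1$ and $t\le T\le n$, where
$$
\Gamma(n):=C_0\Big(1+M_{\omega_0}\big((1+n+T)^\sigma\big)\Big)\geq1.
$$
The same bounds hold for all the $u^j$. Using \eqref{MS} with $T=1+t$ and $n=2L+T$, we get \eqref{bound2} with $3\sigma$ in place of $\sigma$.

\subsection{Uniqueness}

Assume \eqref{O2} and fix $T\ge1$. Since $M_{\omega_0}$ is nondecreasing and \eqref{O2} is invariant under the change of variable $L\mapsto L^\sigma$, we have
\begin{equation}\label{div}
\sum_{j\geq0}\frac1{\Gamma(2^j)}=\infty,\qquad\int_1^\infty\frac{dn}{n\Gamma(n)}=\infty .
\end{equation}
The frequency splitting below is close to that of \cite{Vi}. Let $v\in L^\infty([0,T],C^\alpha)$, $\frac13<\alpha<1$, be a solution with datum $u_0$. We denote by $D$ constants which may depend on $u,v,T,\alpha$ but not on $n$. We apply Lemma \ref{energy} to $v_1=S_nv$ and $v_2=S_nu$, with
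$$
G_1=S_nv\otimes S_nv-S_n(v\otimes v),\qquad G_2=S_nu\otimes S_nu-S_n(u\otimes u).
$$
The commutator estimate of Constantin, E and Titi \cite{CET} gives $\|G_i\|_{L^\infty}\le D2^{-2\alpha n}$. Indeed, $G_1(x)$ is unchanged when the constant $v(x)$ is subtracted from $v$, and likewise for $G_2$. Moreover,
$$
\|S_n(v-u)\|_{W^{1,\infty}}\le D2^{(1-\alpha)n},\qquad|\mathcal E(v-u)-\mathcal E(S_n(v-u))|\le D2^{-\alpha n}.
$$
Let $e(t)=\mathcal E(v(t)-u(t))$ and $\nu=\min(\alpha,3\alpha-1)>0$. By \eqref{lim} and Gronwall's lemma,
$$
e(t)\le D\big(e(s)+2^{-\nu n}\big)\exp\big(Dn\Gamma(n)(t-s)\big),\qquad0\le s\le t\le T\le n .
$$
Hence, for all large $n$,
$$
e(s)\le2^{-\nu n}\quad\Longrightarrow\quad e(t)\le2^{-\nu n/2}\ \text{ for }\ 0\le t-s\le\tau_n:=\frac{\nu\ln2}{4D\,\Gamma(n)} .
$$
Let $j_0$ be a large integer. By \eqref{div} there is $J$ such that $\sum_{j=j_0}^J\tau_{2^j}\ge T$. Starting from $e(0)=0$, we apply the implication successively with $n=2^J,2^{J-1},\dots,2^{j_0}$. This gives $e\le2^{-\nu2^{j_0-1}}$ on $[0,T]$. Letting $j_0\to\infty$, we conclude that $v=u$.

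We turn to the flow. By \eqref{lim}, on $[0,T]$ the fields $u$ and $u^j$ share the concave modulus of continuity
$$
\mu(r)=\inf_{n\ge T}\big(n\Gamma(n)\,r+2C_02^{-n/2}\big).
$$
The choice $n=2\log_2(1/r)$ and \eqref{div} show that $\int_0^1dr/\mu(r)=\infty$. By Osgood's lemma \cite[Chapter 3]{BCD}, $u$ has a unique flow of homeomorphisms $\psi_t$, and the flows $\psi^j_t$ of $u^j$ and their inverses converge locally uniformly to $\psi_t$ and $\psi_t^{-1}$. In particular $\psi_t$ preserves the measure.

Suppose that $\omega_0\in L^1_{\rm loc}$. Then $S_j\omega_0\to\omega_0$ in $L^1_{\rm loc}$, as one sees by splitting $u_0$ into a compactly supported part and a bounded part supported far away. For a test function $\phi$ we may thus pass to the limit in $\int\omega^j(t)\phi=\int(S_j\omega_0)\,\phi\circ\psi_t^j$. This gives $\omega(t)=\omega_0\circ\psi_t^{-1}$ and ends the proof of Theorem \ref{general}.

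\subsection{Proof of Theorem \ref{main} (i), (ii) and of Corollary \ref{coro}}

The elements of $E_\Theta$ are tame by Proposition \ref{spaces}, and for them \eqref{O} implies \eqref{O2}. By \eqref{weight},
$$
\Theta\big((1+L+t)^\sigma\big)\le C\,\Theta(L+t)\le C'\max\big(\Theta(L),\Theta(1+t)\big)\le C'\,\Theta(L)\,\Theta(1+t).
$$
So parts (i) and (ii) of Theorem \ref{main} follow from Theorem \ref{general}.

Let $\omega_0$ be as in Corollary \ref{coro}. Then $u_0=K\ast\omega_0\in E_\Theta$, and the corresponding solution has vorticity $\omega(t)=\omega_0\circ\psi_t^{-1}$, with constant $L^p$ norm. We use the following observation: a tempered field $X$ with zero curl and zero divergence has its spectrum in $\{0\}$, so it vanishes if $S_nX\to0$ as $n\to-\infty$. By \eqref{Pdiv} and the inclusion $K\ast L^p\subset L^{2p/(2-p)}$, this applies to
$$
X=u(t)-K\ast\omega(t)=K\ast(\omega_0-\omega(t))-\int_0^t\PP\Div(u\otimes u)\,ds .
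$$
Hence $u=K\ast\omega$, and taking the curl of \eqref{E} gives \eqref{V}.

Conversely, let $v$ be the velocity of a solution of \eqref{V} in the class of the corollary. It belongs to $L^\infty_{\rm loc}(\R_+,C^{1/2})$ by Proposition \ref{spaces}. The same observation, applied to $X=v(t)-u_0+\int_0^t\PP\Div(v\otimes v)\,ds$, shows that $v$ solves \eqref{E}. Therefore $v=u$.

\subsection{Sharpness of the Osgood condition}

We finally prove Theorem \ref{main} (iii). The example is a logarithmic variant of the singular steady states constructed by Elgindi and Huang \cite{EH} near the Bahouri--Chemin patch. Constants may now depend on $\Theta$. Replacing $\Theta(L)$ by the equivalent weight $\int_1^2\Theta(sL)ds$, we assume that $\Theta$ is continuous.

\smallskip
\noindent$\bullet$ {\it Step 1: a steady solution.} Let $Q=]0,1[^2$ and
$$
\Phi(s)=\Theta\big(1+\ln^+(1/s)\big),\qquad\varphi_*(x)=\frac{\sin(\pi x_1)\sin(\pi x_2)}{2\pi^2}.
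$$
The function $\Phi$ is continuous and nonincreasing on $]0,\infty[$, and $-\Delta\varphi_*\le1\le\Phi$. By \eqref{weight}, $\Theta(\ell)\le C\Theta(p)e^{\ell/(2p)}$ for all $\ell,p\ge1$. Since $\varphi_*^{-1/2}\in L^1(Q)$, we get
\begin{equation}\label{yud}
\|\Phi(\varphi_*)\|_{L^p(Q)}\le C\,\Theta(p),\qquad p\ge1 .
\end{equation}
For $\varphi$ in the closed convex set $\{\varphi\in C(\bar Q):\varphi\ge\varphi_*\}$, let $\mathcal T\varphi$ solve $-\Delta\mathcal T\varphi=\Phi(\varphi)$ in $Q$ with zero boundary values. The maximum principle gives $\mathcal T\varphi\ge\varphi_*$. We extend $\mathcal T\varphi$ to a function which is odd and $2$-periodic in each variable. As $\Phi(\varphi)\le\Phi(\varphi_*)$, these extensions are bounded in $W^{2,p}_{\rm loc}$ for every $p<\infty$. So $\mathcal T$ has relatively compact range, and it is continuous by dominated convergence. Schauder's theorem provides a fixed point $\varphi$, which we extend as above. It is of class $C^1$.

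Set $u=-\nabla^\perp\varphi$. Its vorticity is $\omega={\rm sgn}(\varphi)\,\Phi(|\varphi|)$. By \eqref{yud} and H\"older's inequality with $p=L$, we have $M_\omega(L)\le C\Theta(L)$, so $u\in E_\Theta$. Furthermore,
$$
u\cdot\nabla u=\nabla\frac{|u|^2}2+\omega\,u^\perp=\nabla\Big(\frac{|u|^2}2+\int_0^{|\varphi|}\Phi(s)\,ds\Big).
$$
Thus $u$ is steady, with a bounded pressure. This pressure differs from $\sum R_iR_j(u_iu_j)$ by a harmonic function of $\BMO$, that is, by a constant.

\smallskip
\noindent$\bullet$ {\it Step 2: its trajectories.} The field $u-K\ast(\omega{\bf 1}_{B(0,1)})$ is odd, and harmonic in $B(0,1)$, so it is $O(|x|)$ near the origin. For $x=(s,0)$ with $s>0$ small, the symmetries of $\omega$ give $u_2(x)=0$ and
$$
u_1(x)=\frac{4s}\pi\int_{Q\cap B(0,1)}\frac{y_1y_2\,\omega(y)}{|y-x|^2|y+x|^2}\,dy+O(s).
$$
The integrand is nonnegative, and we keep only the region $2s\le|y|\le\sqrt s$. There $\varphi(y)\le C\sqrt s$, hence $\omega(y)\ge c\,\Theta(\ln\frac1s)$. It follows that, for some $s_0>0$,
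$$
u_1(s,0)\ge c\,s\,\ln\tfrac1s\;\Theta\big(\ln\tfrac1s\big),\qquad0<s\le s_0 .
$$
Since \eqref{O} fails, $t_0:=\int_0^{s_0}ds/u_1(s,0)$ is finite. For $0\le t<t_0$ define $\zeta(t)$ by $\int_0^{\zeta(t)}ds/u_1(s,0)=t$. Then $(\zeta(t),0)$, $(-\zeta(t),0)$ and $(0,0)$ are three distinct trajectories starting from the origin.

Finally, $\varphi$ is constant along every trajectory and vanishes only on the lines $x_i\in\mathbb Z$. Fix $t\in]0,t_0[$. For $s>0$ small, every trajectory starting from $(\pm s,0)$ therefore follows the horizontal axis, and at time $t$ it satisfies $\pm x_1\ge\zeta(t)>0$. So no flow of $u$ is continuous at the origin. The proof of Theorem \ref{main} is complete. \qed

\end{document}
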